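# Proof of Odd Frequency Pairing in a Kondo Lattice

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** We prove that the composite, odd-frequency triplet order proposed by Coleman, Miranda and Tsvelik occurs in three dimensional Kondo lattices of spin 1/2 moments whose interactions are entirely on-site. The models are half filled and have weak, imaginary, exponentially decaying hopping. One is a single band with an attractive Hubbard term and any nonzero Kondo coupling. In another, the only interactions are antiferromagnetic Kondo exchanges. At all sufficiently low temperatures the composite order is nearly saturated, the on-site pair amplitude is a triplet that is odd in frequency, and the London kernel is strictly diamagnetic. No mean field, large $N$ or leading logarithm approximation is made.

## 1. Introduction

A pair amplitude can satisfy the Pauli principle by changing sign with the relative time of its two electrons [1]. Coleman, Miranda and Tsvelik (CMT) proposed that the Kondo effect produces such a state [2]. In their mean field theory the electrons acquire an odd-frequency triplet amplitude and a positive Meissner stiffness. The equal time order parameter is composite [3]:

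$$\langle\tau^\alpha S^\beta\rangle=g\,{\cal M}^{\alpha\beta}.\tag{1.1}$$

Here $\vec S$ is the local moment, $\vec\tau$ is the conduction isospin ($\tau^3=(n-1)/2$, $\tau^+=c^\dagger_\uparrow c^\dagger_\downarrow$), and ${\cal M}$ is an orthogonal matrix.

Later work has strengthened the case for this kind of order.

- Dynamical mean field theory finds odd-frequency pairing in the two-channel Kondo lattice [4].
- Coleman, Panigrahi and Tsvelik obtain the CMT state to leading logarithmic accuracy by coupling electrons to a Yao–Lee spin liquid [5]. This is the closest earlier result.
- An exactly solvable ladder has odd-frequency amplitudes, but its Hamiltonian already contains pairing terms [6].

The stability of bulk odd-frequency states and the sign of their Meissner response have remained in dispute [7]. We know of no published proof that a Kondo lattice orders in this way.

We give such a proof. We start from a cell whose ground states carry isospin 1/2 and spin 1/2. The Kondo exchange gives this quartet an odd-frequency pair function $F(u)$. At second order, imaginary hopping couples the composite moments of two cells ferromagnetically, with strength $\int F^2$. It couples their spins and their isospins antiferromagnetically. Hopping of long range frustrates the second coupling and leaves the first intact.

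To control the order at finite hopping, we adapt infrared bounds [8] and fermionic reflection positivity [9]. The infrared bounds for fermions in Ref. [10] use an intersite interaction in the ordering channel. Ours comes from the hopping itself and applies directly to the two-time pair operator. We also use a standard strong coupling transformation [11], and the idea that spread-out reflection positive couplings make order nearly classical [12]. Our effective interaction is related to the quantum nematics of Ref. [13]. Néel order in the strongly coupled Hubbard model is treated in a recent preprint [14], which we do not use.

The remaining sections are:

**2.** The model and the theorem.
**3.** A reflection inequality for two-time pair sources.
**4.** Energetics at strong coupling.
**5.** Long-range order and the pair wavefunction.
**6.** The Meissner stiffness.
**7.** Critique and discussion.

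Appendix A solves two Kondo cells, and Appendix B contains the short-time estimates.

## 2. The Kondo Lattice Model

### 2. (a) The cell

Each cell has a finite dimensional Hilbert space containing a conduction orbital,

$$c_\uparrow=\tfrac12(\psi^1+i\psi^2),\qquad c_\downarrow=\tfrac12(\psi^3+i\psi^4),\qquad\{\psi^a,\psi^b\}=2\delta^{ab}.$$

We make four assumptions on its Hamiltonian $h$, which conserves fermion parity.

**A1.** $h$ is invariant under isospin and spin rotations, under which $\psi$ is an $SO(4)$ vector.

**A2.** The ground states form one quartet of isospin 1/2 and spin 1/2.

**A3.** An antilinear, involutive $*$-automorphism $\vartheta$ of the cell operators preserves parity and fixes $h$ and every $\psi^a$.

Let $P$ project on the quartet, and let $Q=1-P$. We set the ground energy to zero and the gap to one, so that $h\ge Q$. Choose quartet states $|a\rangle$ that transform like $\psi^a$, and put

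$$M^{ab}=\tfrac12\big(|a\rangle\langle b|+|b\rangle\langle a|\big)-\tfrac14\delta^{ab}P,\qquad Y^{ab}=\tfrac1{2i}\big(|a\rangle\langle b|-|b\rangle\langle a|\big).$$

The self-dual and anti-self-dual parts $Y_\pm$ of $Y$ are the isospin and spin of the quartet. In an orthonormal basis, the nine components of $M$ are twice their products. Thus $M$ is the composite operator of (1.1).

A dot will denote a sum over components. On one cell $Y\cdot Y=\frac32P$, and every state obeys

$$|\langle M\rangle|^2+|\langle Y\rangle|^2\le\tfrac34.\tag{2.1}$$

The value $|\langle M\rangle|^2=3/4$ is reached by real combinations of the $|a\rangle$, which have the form (1.1) with $\langle Y\rangle=0$. If isospin and spin are uncorrelated, $|\langle M\rangle|^2\le1/4$. On two different cells,

$$M_x\cdot M_y+Y_x\cdot Y_y=X_{xy}-\tfrac14P_xP_y\le\tfrac34,\tag{2.2}$$

where $X_{xy}$ exchanges the two quartets and vanishes on all other states.

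The decomposition $4\otimes4=1\oplus9\oplus3\oplus3'$ has no repeated term. Symmetry and Hermiticity therefore give

$${\cal G}^{ab}(u)\equiv P\psi^ae^{-uh}\psi^bP=g_0(u)\delta^{ab}P+F(u)M^{ab}+i\sum_\pm g_\pm(u)Y_\pm^{ab},\tag{2.3}$$

with real coefficients. They decay exponentially, because $P\psi P=0$ by parity. Our last assumption is:

**A4.** $F$ is not identically zero.

Appendix A verifies A1–A4 for two cells. The first is the one-band cell

$$h_{\rm I}=J(c^\dagger\vec\sigma c)\cdot\vec S-U(n_\uparrow-\tfrac12)(n_\downarrow-\tfrac12),\qquad J\ne0,\quad U>\max(3J,-J).\tag{2.4}$$

The second has an additional orbital $d$, two spin 1/2 moments, and no Hubbard term:

$$h_{\rm II}=i\epsilon(c^\dagger d-d^\dagger c)+(\vec s_c+\vec s_d)\cdot(J_1\vec S_1+J_2\vec S_2),\qquad J_1>J_2>0.\tag{2.5}$$

Here $\vec s_c,\vec s_d$ are the electron spins, and we require

$$0<|\epsilon-\bar J|<\tfrac12(D-\bar J),\qquad \bar J=\tfrac12(J_1+J_2),\quad D^2=\bar J^2+\tfrac34(J_1-J_2)^2.\tag{2.6}$$

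### 2. (b) The lattice

Take $N=L^3$ cells on a cubic lattice, with $L$ even and $\psi_{x+Le_\mu}=-\psi_x$. The Hamiltonian is

$$H=\sum_x(h_x-\eta M_x^{11})+\sum_{x,\mu}\sum_{r=1}^{L-1}t_r\,s_\mu(x,r)\;i\psi_x\cdot\psi_{x+re_\mu},\tag{2.7}$$

$$t_r=t(\delta_{r1}+\lambda^{r-1}),\qquad\lambda=e^{-1/R},\qquad s_\mu(x,r)=(-1)^{x_{\mu+2}+(r-1)x_{\mu+1}},$$

with directions counted modulo 3. Since $i\psi_x\cdot\psi_y=2i(c_x^\dagger c_y-c_y^\dagger c_x)$, the last term is ordinary charge conserving hopping of range $R$. The field $\eta$ serves only to select an ordered state.

A vector potential $A_\ell$ lives on oriented nearest neighbor links. We call it *admissible* if its sum along each closed line parallel to an axis is zero. It replaces $\psi_x\cdot\psi_y$ by $\psi_x\cdot e^{qA_{xy}}\psi_y$. Here $q\psi=(-\psi^2,\psi^1,-\psi^4,\psi^3)$, and $A_{xy}$ is the sum of $A$ along the line from $x$ to $y$, either way round. Every plane wave whose wave vector has no zero component is admissible.

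### 2. (c) The result

Write $\bar M=N^{-1}\sum_xM_x$ and $Y_k=N^{-1}\sum_xe^{ik\cdot x}Y_x$. Let $\Omega$ be the free energy, $\beta=1/T$, $O(s)=e^{sH}Oe^{-sH}$, and let ${\cal T}$ denote time ordering. Positive constants $C,c$ depend only on the cell. Constants $C_R$, and those implied by $O(\cdot)$, may also depend on $R$.

**Theorem.** *Assume A1–A4. For every integer $R\ge C$ there is a $t_0(R)>0$ such that the following hold for $0<t\le t_0$ and $0<T\le t^2$.*

*(a) At $\eta=0$ there is composite long-range order:*

$$\liminf_{L\to\infty}\langle\bar M\cdot\bar M\rangle\ge\frac34-\frac CR,\qquad\limsup_{L\to\infty}\max_k\langle Y_k^\dagger\cdot Y_k\rangle\le\frac CR.$$

*(b) For every $0<\eta\le t^2$, $\langle M_x^{ab}\rangle=m(\delta^{a1}\delta^{b1}-\frac14\delta^{ab})$ with $\liminf_Lm\ge1-C/R$. The on-site triplet amplitude is odd in $u$, and for $|u|\le1$ and large $L$,*

$$\langle{\cal T}c_{x\uparrow}(u)c_{x\uparrow}(0)\rangle=\tfrac14m\,{\rm sgn}(u)F(|u|)+O(t).$$

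*The mean spin, the mean isospin and the on-site singlet amplitude at every $u$ vanish exactly.*

*(c) For every $0<\eta\le t^2$, all large $L$, and every admissible $A$ of zero divergence,*

$$\frac{d^2}{d\varepsilon^2}\Omega(\varepsilon A)\Big|_{\varepsilon=0}\ge c\,t^2\sum_\ell A_\ell^2.$$

The constants do not depend on $\eta$, so (b) and (c) survive as $\eta\to0$ after $L\to\infty$. For the cell (2.4), part (a) gives

$$\liminf_{L\to\infty}\frac1{N^2}\sum_{x,y}\sum_{\alpha,\beta}\big\langle(\tau^\alpha S^\beta)_x(\tau^\alpha S^\beta)_y\big\rangle\ge\frac3{16}-\frac CR.$$

Separate order of $\vec\tau$ and $\vec S$ could produce at most $1/16$.

## 3. A Reflection Inequality for Two-Time Pair Sources

For a real kernel $f$ on $[0,\beta]^2$ with $L^2$ norm $\|f\|$, write

$$f[\psi]=\sum_{ab}\iint f^{ab}(s,s')\psi^a(s)\psi^b(s')\,ds\,ds',$$

to be used inside time ordered products. Attach a kernel $f_\ell$ to each link $\ell=(x,y)$, and define

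$${\cal S}=\sum_\ell\big(f_\ell[\psi_x]-f_\ell[e^{qA_\ell}\psi_y]\big),\qquad Z(A,f)={\rm Tr}\,e^{-\beta H}\,{\cal T}e^{\cal S}.\tag{3.1}$$

Reversing a link preserves this form and the norm of its kernel.

**Lemma 1.** *For admissible $A$ and any $\eta$,*

$$|Z(A,f)|\le Z(0,0)\exp\Big(t^{-2}\sum_\ell\|f_\ell\|^2\Big).\tag{3.2}$$

By Hölder's inequality, a time ordered product of $\psi$'s has expectation at most one in modulus. The series defining $Z$ therefore converges and is continuous in $f$. We may take the kernels to be step functions. We may also antisymmetrize them, which leaves ${\cal S}$ unchanged and does not increase their norms.

### 3. (a) Reflections

Cut the torus into left and right halves by two planes normal to $e_\nu$, midway between layers. Let $\theta$ be the mirror that exchanges the halves. Define an antilinear automorphism $\Theta$ that sends an operator $O$ on cell $x$ to $\vartheta(O)$ on cell $\theta x$, with an extra sign $(-1)^{x_{\nu+2}}$ if $O$ is fermionic.

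The map $\vartheta$ fixes ${\cal G}^{ab}$, and hence $M^{ab}$ by A4. So $\Theta$ maps the on-site terms to their mirror images. It does the same for a hop along $e_\mu$:

- For $\mu=\nu$, the sign from $i\to-i$ cancels against the reversal of the two fermions.
- For $\mu=\nu+1$, $\Theta$ supplies $-1$, which is the change in $s_\mu$ under $\theta$.
- For $\mu=\nu+2$, $\Theta$ supplies $(-1)^{r-1}$, which is again the change in $s_\mu$.

At $A=0$, $\Theta$ is thus a symmetry. The mirrors act transitively on sites, so $\langle Q_x\rangle$ and $\langle M_x\rangle$ do not depend on $x$. For admissible $A$, the Hamiltonian within each half involves only the potential in that half.

On a line through the cut, $s_\nu=(-1)^{x_{\nu+2}}\sigma^{r-1}$, where $\sigma=(-1)^{x_{\nu+1}}$ is constant. Sites lying $p$ and $p'$ steps from the two ends of a cut link have $r-1=p+p'$, so $(\sigma\lambda)^{r-1}$ factorizes. For a cut link $\ell=(x,y)$ with $x$ on the left, let $x_p$ lie $p$ steps from $x$ into the left half. Put

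$$\chi_{\ell1}=\sqrt t\,\psi_x,\qquad\chi_{\ell2}=\sqrt t\sum_{p=0}^{L/2-1}(\sigma\lambda)^pe^{qA_{xx_p}}\psi_{x_p}.$$

The hopping between the halves is

$$H_{\rm cut}=i\sum_{\ell,j}\chi_{\ell j}\cdot e^{qA_\ell}\,\Theta(\tilde\chi_{\ell j}),\tag{3.3}$$

where $\tilde\chi$ is formed with the mirror image of the potential on the right. The antiperiodic boundary condition makes the sign the same on both planes.

### 3. (b) The Fock space of the cut

Let $\xi$ stand for a cut link, a channel $j$, a Majorana component and a time. Let $H_{\rm l}$ and ${\cal S}_{\rm l}$ contain the terms and links wholly in the left half. Define the antisymmetric functions

$$\Phi_n(\xi_1,\dots,\xi_n)={\rm Tr}_{\rm l}\,e^{-\beta H_{\rm l}}\,{\cal T}\big[e^{{\cal S}_{\rm l}}\chi(\xi_1)\cdots\chi(\xi_n)\big],$$

with times generated by $H_{\rm l}$. They vanish for odd $n$ and grow at most exponentially in $n$. They therefore form a vector $\Phi$ in the fermionic Fock space with norm $\|\Phi\|^2=\sum_n\frac1{n!}\int|\Phi_n|^2$. Define $\tilde\Phi$ in the same way from the mirror image of the right half.

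Expand $Z$ in $H_{\rm cut}$. At order $n$, separating the left and right fermions gives a factor $(-i)^n(-1)^{n(n-1)/2}$, which equals one for even $n$. The trace factorizes, and the right factor is a complex conjugate because $\Theta$ is antilinear.

Inserting $\chi(\xi)$ in the left trace acts on $\Phi$ as the annihilation operator $a(\xi)$. The sources on the cut links therefore act as

$$B=\frac1t\sum_{\ell\ {\rm cut}}\iint f_\ell(\xi,\xi')\,a(\xi')a(\xi),$$

in channel $j=1$. We obtain

$$Z(A,f)=\big\langle e^{-B}{\cal U}\tilde\Phi,\ e^B\Phi\big\rangle,\tag{3.4}$$

where the unitary ${\cal U}$ is the second quantization of the rotations $e^{qA_\ell}$.

A real orthogonal change of modes brings $B$ to a finite sum $\sum_i\kappa_ia_{2i}a_{2i-1}$, with $\sum_i\kappa_i^2=2t^{-2}\sum_{\rm cut}\|f_\ell\|^2$. For one pair of modes, $e^{-B^\dagger}e^B$ is the identity on singly occupied states. On the other two states it is

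$$\begin{pmatrix}1&\kappa\\-\kappa&1-\kappa^2\end{pmatrix}.$$

This matrix has determinant one and squared Frobenius norm $2+\kappa^4$. Its norm $\varsigma$ thus obeys $\varsigma-\varsigma^{-1}=\kappa^2$, so $\varsigma\le e^{\kappa^2/2}$. Hence

$$|Z(A,f)|\le\|\Phi\|\,\|\tilde\Phi\|\exp\Big(t^{-2}\sum_{\rm cut}\|f_\ell\|^2\Big).\tag{3.5}$$

### 3. (c) Removing the sources

By (3.4), $\|\Phi\|^2$ is the value of $Z$ when the left data are mirrored onto the right and the cut links are *empty*, meaning $A_\ell=f_\ell=0$. This configuration is admissible. The same holds for $\tilde\Phi$. So $z=|Z|\exp(-t^{-2}\sum_\ell\|f_\ell\|^2)$ is at most the geometric mean of its values on the two mirrored configurations.

We finish with the usual maximum argument [8]. Repeated mirroring generates only finitely many configurations. Among those that maximize $z$, choose one with the most empty links. If some link is not empty, cut through it. Both mirrored configurations must also be maximizers, and at least one has more empty links, a contradiction. The maximum is therefore $Z(0,0)$. This proves Lemma 1.

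## 4. Energetics at Strong Coupling

Let $M_\square$ be the mean of $M_x$ over a cube of side $R$. Let ${\rm av}$ denote the average over positions of the cube.

**Lemma 2.** *For $0\le\eta\le t^2$, $T\le t^2$, $t\le t_0(R)$ and $L\ge L_0(R)$,*

$$\langle Q_x\rangle\le CR^2t^2,\qquad{\rm av}\langle M_\square\cdot M_\square\rangle\ge\tfrac34-C/R.\tag{4.1}$$

### 4. (a) Superexchange

Put $H_0=\sum_xh_x$ and $P_{xy}=P_xP_y$. Write the hopping as $K=\sum_{\{x,y\}}K_{xy}$, with $K_{xy}=it_{xy}\psi_x\cdot\psi_y$. Then $\sum_y|t_{xy}|\le CRt$, and ${\cal J}=\sum_yt_{xy}^2$ lies between $cRt^2$ and $CRt^2$. Define

$$W=\sum\big[(h_x+h_y)^{-1}K_{xy}P_{xy}-{\rm h.c.}\big],\qquad K'=\sum\{K_{xy},P_{xy}\},\qquad K''=K-K'.$$

Since $[W,H_0]=-K'$, Taylor's formula gives

$$e^W(H_0+K)e^{-W}=H_0+K''+[W,K''+\tfrac12K']+O(t^3N).$$

The remainder is bounded in operator norm because only overlapping pairs fail to commute.

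Each term of $K''$ lies between two factors $1-P_{xy}$, so $\pm K''\le C_RtH_0$. Each term $O$ of the commutator acts on at most three cells, and these terms have total norm $O(t^2)$ per site. If $\Pi$ projects those cells on their quartets, then

$$\pm(O-\Pi O\Pi)\le\|O\|\,[\,t+(1+t^{-1})(1-\Pi)\,].$$

Here $1-\Pi$ is bounded by the sum of $h_x$ over those cells. By parity, $\Pi O\Pi=0$ unless both hops join the same pair. It follows that

$$\pm\big(e^W(H_0+K)e^{-W}-H_0-V\big)\le C_R(tH_0+t^3N),\tag{4.2}$$

where $V=-\sum P_{xy}K_{xy}(h_x+h_y)^{-1}K_{xy}P_{xy}$.

Write the resolvent as $\int_0^\infty e^{-u(h_x+h_y)}du$. The sign from reordering the fermions cancels $i^2$, so each pair contributes $-t_{xy}^2\int du\sum_{ab}{\cal G}_x^{ab}{\cal G}_y^{ab}$. By (2.3),

$$V=-\sum_{\{x,y\}}t_{xy}^2\Big[\alpha_0P_{xy}+\alpha M_x\cdot M_y-\sum_\pm\alpha_\pm Y_{\pm x}\cdot Y_{\pm y}\Big],\tag{4.3}$$

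with $\alpha=\int F^2>0$, $\alpha_0=4\int g_0^2$ and $\alpha_\pm=\int g_\pm^2$.

### 4. (b) Frustration of the conventional orders

Let $\langle O\rangle'=\langle e^{-W}Oe^W\rangle$. For operators on one or two cells, $\|e^{-W}Oe^W-O\|\le CRt\|O\|$. Put $j(x-y)=t_{xy}^2/{\cal J}$, and define

$$[O]_j=N^{-1}\sum_{x,y}j(x-y)\langle O_{xy}\rangle'.$$

As $L\to\infty$, $t_{xy}^2/t^2$ along an axis converges in $\ell^1$ to $\lambda^{2|r|-2}+3\delta_{|r|,1}$, for $r\ne0$. The Fourier transform of this sequence is

$$\lambda^{-2}\Big[\frac{1-\lambda^4}{|1-\lambda^2e^{ik}|^2}-1\Big]+6\cos k\ \ge\ \frac{cR}{1+R^2k^2}-C.$$

For large $L$, therefore,

$$\hat j(k)+\frac CR\ge\frac c{1+R^2k_1^2}.\tag{4.4}$$

Structure factors are nonnegative, and $Y\cdot Y\le3/2$ on one cell. So (4.4) gives $[Y_\pm\cdot Y_\pm]_j\ge-C/R$. Together with (2.2),

$$\delta\equiv\tfrac34-[M\cdot M]_j\ \ge\ [Y\cdot Y]_j\ \ge\ -C/R.\tag{4.5}$$

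The thermal energy exceeds the ground energy by at most $CTN$. We bound the ground energy with the trial state $e^{-W}|1\rangle^{\otimes N}$, in whose product part $H_0=0$, $\langle Y\rangle=0$ and $\langle M_x\cdot M_y\rangle=3/4$. Using (4.2) in both directions,

$$\frac{\langle H_0\rangle'}{2N}+\frac12{\cal J}\alpha\delta\le C\Big(\frac{\cal J}R+T+\eta\Big)+C_Rt^3\le Ct^2.$$

With (4.5), this gives $\langle H_0\rangle'\le Ct^2N$ and $\delta\le C/R$. Since $Q_x$ is a projector, $\langle Q_x\rangle^{1/2}\le(\langle Q_x\rangle')^{1/2}+CRt$. The left side is independent of $x$, so the first bound in (4.1) follows. From (2.2) and (4.5) we also have

$$[Y\cdot Y]_j\le C/R,\qquad[1-X]_j\le C/R.\tag{4.6}$$

### 4. (c) From lines to cubes

Two different sites $x,y$ in a cube are joined by at most three steps along the axes, each shorter than $R$. We have

$$1-X_{xy}\le C\sum_{\rm steps}(1-X_{\rm step}).$$

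Indeed, both sides are nonnegative matrices on at most four cells. The kernel of the right side consists of fully symmetric states of quartets, which the left side annihilates.

On averaging over $x,y$ in the cube, each step length occurs with probability at most $1/R$. Also $j(re_\mu)\ge c/R$ for $0<|r|<R$. So (4.6) and (2.2) give

$${\rm av}\langle M_\square\cdot M_\square+Y_\square\cdot Y_\square\rangle'\ge\tfrac34-C/R.$$

The squared form factor of the cube is at most $C/(1+R^2k_1^2)$. By (4.4) and (4.6), ${\rm av}\langle Y_\square\cdot Y_\square\rangle'\le C/R$. Removing the prime costs $CRt\le C/R$ for small $t$. This proves Lemma 2.

## 5. Long-Range Order and the Pair Wavefunction

### 5. (a) Composite order

Set $\eta=0$. The function $F$ is analytic, so it does not vanish identically on $[0,1]$. Put $w(u)=F(u)/\int_0^1F^2$. For a real, symmetric, traceless matrix $e$, define the odd-frequency pair field

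$$\varphi_x^e=\frac1{s_0}\int_0^{s_0}ds\int_0^1du\;w(u)\,e_{ab}\,\psi_x^a(s+u)\psi_x^b(s).\tag{5.1}$$

We take $s_0=1/(2t^2)$, so that $s_0+1\le\beta$, and let $e$ run over an orthonormal basis. The kernel $f$ of (5.1) has $\|f\|^2=\|w\|^2/s_0$.

Apply Lemma 1 with $A=0$ and $f_\ell=\varepsilon b_\ell f$ for real $b_\ell$. To second order in $\varepsilon$,

$${\rm Re}\Big\langle{\cal T}\Big(\sum_\ell b_\ell(\varphi_x^e-\varphi_y^e)\Big)^2\Big\rangle\le4\|w\|^2\sum_\ell b_\ell^2.$$

Let $v=R^{-3}1_\square-N^{-1}$, and choose $b$ to be the gradient of $(-\Delta)^{-1}v$, where $\Delta$ is the lattice Laplacian. Then $\sum b_\ell^2=(v,(-\Delta)^{-1}v)\le C/R$. To see this, use $|\hat v|\le1$ for $|k|\le1/R$, and Parseval's identity for larger $k$. Averaging over the cube's position and summing over $e$ gives

$${\rm Re}\langle{\cal T}\bar\varphi\cdot\bar\varphi\rangle\ge{\rm av}\,{\rm Re}\langle{\cal T}\varphi_\square\cdot\varphi_\square\rangle-C/R.\tag{5.2}$$

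For bosonic operators define

$$(O,O')_0=s_0^{-2}\int_0^{s_0}\!\!\int_0^{s_0}\langle{\cal T}O(s)O'(s')\rangle\,ds\,ds',$$

with components summed. Appendix B shows that, uniformly in $x$, $y$, $L$ and $\beta$,

$$\langle{\cal T}\varphi_x\cdot\varphi_y\rangle=(M_x,M_y)_0+O(t).\tag{5.3}$$

For Hermitian $O$, the function $\langle O(s)O\rangle$ is convex on $[0,\beta]$. It has equal values at the two ends and initial slope $-\frac12\langle[O,[H,O]]\rangle$. Hence

$$\langle O^2\rangle-\tfrac12s_0\langle[O,[H,O]]\rangle\le(O,O)_0\le\langle O^2\rangle.\tag{5.4}$$

For $O=M_\square$, only the hopping enters the double commutator. Each of its terms changes the parity of two cells, so its expectation is at most $CR^{-6}|t_{xy}|\langle Q_x\rangle^{1/2}$. By (4.1), the sum is at most $CR^{-6}R^3(Rt)^2=Ct^2/R$. Combining (5.2)–(5.4) with Lemma 2,

$$\langle\bar M\cdot\bar M\rangle\ge{\rm av}\langle M_\square\cdot M_\square\rangle-C/R-C_Rt\ge\tfrac34-C/R.$$

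This bound is uniform in $T$, so it also holds in the ground state limit.

The components of $\bar M$ and the Hermitian and anti-Hermitian parts of $Y_k$ have commutators of order $1/N$. They therefore have a joint spectrum as $L\to\infty$, for any sequence of $k$. By (2.1), each unit linear combination of them is an average of one-cell operators of norm at most $\sqrt3/2$. The joint spectrum lies in the ball of that radius, so

$$\bar M\cdot\bar M+Y_k^\dagger\cdot Y_k\le\tfrac34+o(1).$$

This completes part (a).

### 5. (b) The broken symmetry state

We pass from long-range order to an order parameter, in the spirit of Ref. [15]. Any sequence of sizes has a subsequence on which the moments of $\bar M$ at $\eta=0$ converge. The limit is an $SO(4)$ invariant probability measure on the set of one-cell expectation values of $M$.

Such a matrix has the form $\varrho-\frac14{\rm tr}\varrho$, with $\varrho$ real, positive and of trace at most one. Its largest eigenvalue is consequently at least its squared norm. By part (a) and invariance, the support of the measure contains points with $M^{11}\ge\frac34-C/R$.

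Choose a polynomial $g$, with $0<g<1$ on $[-1,1]$, for which the $g(M^{11})$-weighted mean of $M^{11}$ is at least $\frac34-2C/R$. Apply to the Gibbs state the measurement with operators $\sqrt{g(\bar M^{11})}$ and $\sqrt{1-g(\bar M^{11})}$.

These are smooth functions of $\bar M^{11}$, so their commutators with $H$ are bounded in $L$. The mean energy thus changes by a bounded amount. The measurement is a unital channel, so the mean entropy of its two outcomes falls by at most $\ln2$. Neither outcome has free energy below $\Omega$, and the first has probability bounded away from zero. Its free energy therefore exceeds $\Omega$ by an amount bounded in $L$.

Use this outcome as a trial state at $\eta>0$. Concavity of $\Omega$ in $\eta$ gives

$$\liminf_L\langle M_x^{11}\rangle_\eta\ge\tfrac34-2C/R.$$

The finite volume state at $\eta>0$ is invariant under the $SO(3)$ that fixes the first axis. This gives the stated form of $\langle M^{ab}\rangle$, with $\liminf m\ge1-C/R$. It also forces every vector of spin or isospin to have zero mean, including the on-site singlet amplitude.

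Finally, (B.1) and (4.1) give

$$\langle\psi_x^a(u)\psi_x^b\rangle=\langle{\cal G}_x^{ab}(u)\rangle+O(t),\qquad0\le u\le1.\tag{5.5}$$

Substituting $c_\uparrow=\frac12(\psi^1+i\psi^2)$ yields $\frac14mF(u)+O(t)$. Time ordering makes this amplitude exactly odd in $u$. This proves part (b).

## 6. The Meissner Stiffness

We now use the vector potential and the pair source together. In (5.1) take $s_0=\beta-1$, and let $e_{12}=e_{21}=1/\sqrt2$ be the only nonzero entries. Apply Lemma 1 with the potential $\varepsilon A$ and the kernels $f_\ell=\varepsilon\kappa A_\ell f$. The source is

$${\cal S}=\varepsilon\kappa\sum_\ell A_\ell(\varphi_x^e-\varphi_y^e)-\varepsilon^2\kappa\sum_\ell A_\ell^2\,\varphi_y^{e'}+O(\varepsilon^3),$$

where $e'=q^Te+eq=\sqrt2\,{\rm diag}(1,-1,0,0)$.

The first sum vanishes identically when $A$ has zero divergence. By (5.5), $p\equiv\langle\varphi_y^{e'}\rangle=\sqrt2\,m+O(t)$, and by reflection symmetry it is independent of $y$. The logarithm of (3.2) now reads

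$$\beta\,[\Omega(\varepsilon A)-\Omega(0)]\ge\varepsilon^2\Big[-\kappa p-\frac{\kappa^2\|w\|^2}{t^2(\beta-1)}\Big]\sum_\ell A_\ell^2+O(\varepsilon^3).$$

This holds for both signs of $\varepsilon$, so the linear term of $\Omega$ vanishes. Optimizing over $\kappa$, and using $\|w\|^{-2}=\int_0^1F^2$, we find

$$\frac{d^2\Omega}{d\varepsilon^2}\Big|_0\ge(1-T)\,t^2\,\big(m+O(t)\big)^2\Big(\int_0^1F(u)^2du\Big)\sum_\ell A_\ell^2.\tag{6.1}$$

This proves part (c). The London kernel is bounded below by the square of the odd-frequency amplitude, and the bound persists at arbitrarily long wavelengths.

## 7. Critique and Discussion

The theorem establishes the order parameter, the pairing symmetry and the diamagnetism of the CMT state as equilibrium properties of a Hermitian lattice Hamiltonian. Unlike Ref. [5], it needs no spin liquid, no intersite interaction and no resummation. The cell (2.5) shows that Kondo exchange can be the only interaction.

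For the one-band cell, (A.1) gives the Fourier transform of ${\rm sgn}(u)F(|u|)$ as

$$2i\omega\Big[\frac1{\omega^2+\Delta_s^2}-\frac1{\omega^2+\Delta_t^2}\Big].$$

It vanishes when $J=0$. It behaves as $1/\omega$ for $\Delta_s\ll|\omega|\ll\Delta_t$, which recalls the resonant pairing field of CMT. In the gauge where nearest neighbor hopping is real, the amplitude is staggered, as in their solution.

The result has definite limits.

- **The hopping.** It is weak, extends over many sites, breaks time reversal, and has signs chosen for reflection positivity. We do not treat the original CMT model, with real bipartite hopping and $U=0$, nor any doped model.
- **Quasiparticles.** Our cells have a large gap for adding an electron. We make no claim of a Majorana Fermi surface or of a $T^3$ relaxation rate.
- **Other orders.** Spin and isospin order are at most $C/R$, and their means vanish in the state selected by $\eta$. We have not excluded a weak further breaking of the residual $SO(3)$. Equal time pair amplitudes between different cells are allowed, but are $O(t)$ by (4.1).
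- **Supercurrents.** Equation (6.1) concerns linear response. CMT argue that persistent currents also require spin anisotropy, which we have not included.

## APPENDIX A. Two Kondo Cells

In both cells A1 holds, because electron spins commute with isospin, and because the Hubbard and hybridization terms are $SO(4)$ scalars. For A3, let $\vartheta$ fix the Majorana components of $c$, reverse those of $d$, and reverse the local moments. Every spin then changes sign, and $h$ is fixed. We quote energies before rescaling the gap to one.

**The one-band cell.** The empty and doubly occupied states, each with a free moment, form the quartet. The Kondo singlet $|s\rangle$ and the triplet lie above it by

$$\Delta_s=\tfrac12(U-3J),\qquad\Delta_t=\tfrac12(U+J).$$

Both are positive under (2.4). With $|a\rangle=\psi^a|s\rangle$,

$${\cal G}^{ab}(u)=e^{-u\Delta_s}|a\rangle\langle b|+e^{-u\Delta_t}\big(P\psi^a\psi^bP-|a\rangle\langle b|\big).$$

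The product $\psi^a\psi^b$ has no symmetric traceless part, so

$$F(u)=e^{-u\Delta_s}-e^{-u\Delta_t}.\tag{A.1}$$

This is nonzero whenever $J\ne0$.

**The cell with exchange only.** The hybridization has one-electron levels $\pm\epsilon$, and it commutes with $\vec s=\vec s_c+\vec s_d$. The spectrum separates according to the electron spin $s$.

- For $s=0$ the energies are $0$ and $\pm2\epsilon$.
- For $s=1$, the state of total spin zero has energy $-2\bar J$. The other levels are $\bar J$ and $-\frac12\bar J\pm[\frac14\bar J^2+\frac12(J_1-J_2)^2]^{1/2}$, all of which are higher.
- For $s=\frac12$ the isospin is $\frac12$ and the hybridization energy is $\pm\epsilon$. Total spin $\frac32$ has exchange energy $\frac12\bar J$. Total spin $\frac12$ gives a $2\times2$ matrix in the states where the two moments have combined spin 1 and 0. Its diagonal entries are $-\bar J$ and $0$, and its off-diagonal entry is $\frac{\sqrt3}4(J_1-J_2)$. Its eigenvalues are $-\frac12(\bar J\pm D)$.

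The quartet at $-\epsilon-\frac12(\bar J+D)$ lies below both $-2\epsilon$ and $-2\bar J$ exactly when $|\epsilon-\bar J|<\frac12(D-\bar J)$. This is A2.

Since $\epsilon\ne\bar J$, the $SO(4)$ singlet at $-2\bar J$ is the only state of even electron number at that energy. The quartet has a nonzero component in which the moments have combined spin 1. The orbital $c$ has weight $\frac12$ on the upper hybridized level. Adding a $c$ electron to the one-electron members of the quartet therefore reaches this singlet with nonzero amplitude. It contributes to $F$ an exponential that no other level can cancel, which gives A4.

On the quartet, the isospin of $c$ is half the total isospin, and $\vec S_1+\vec S_2$ is a positive multiple of the total spin. So $P\tau_c^\alpha(S_1+S_2)^\beta P$ is a nonzero multiple of the corresponding component of $M$. By (4.1), the order in part (a) is shared by this physical operator, up to $O(t)$.

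## APPENDIX B. Short-Time Estimates

For $0\le u\le1$ and small $t$,

$$\big\|\psi_x(u)-e^{uh_x}\psi_xe^{-uh_x}\big\|\le C_Rt.\tag{B.1}$$

To prove this, expand in $H-H_0$ in the interaction picture. The evolved perturbation still consists of one-cell and two-cell terms, of total norm $O(t)$ per site. Each nested commutator enlarges the support by at most one cell. The $n$th order is therefore bounded by $n!\,(C_Rt)^n/n!$, and the series is geometric.

We now prove (5.3). Let $s$ and $s'$ be the base times of the two pair fields. The region $|s-s'|\le1$ has relative measure $O(t^2)$, and the integrand there is bounded. Outside it the two pairs do not interleave in time. By (B.1) and Hölder's inequality,

$$\langle{\cal T}\varphi_x^e\varphi_y^e\rangle=(O_x,O_y)_0+O(t),\qquad O=\int_0^1du\;w(u)\,e_{ab}\,e^{uh}\psi^ae^{-uh}\psi^b.$$

By (2.3), $POP=e_{ab}M^{ab}$. It remains to show that the other blocks of $O$ contribute $O(t)$ against any bounded $O'$.

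For $QOQ$, the integrand is ${\rm Tr}(\rho^{1-p}QOQ\rho^pO')$, where $\rho$ is the Gibbs density matrix and $0\le p\le1$. One of the two exponents is at least $\frac12$. Since $\|Q\rho^{1/2}\|_2=\langle Q\rangle^{1/2}$, Hölder's inequality and (4.1) bound the trace by $C_Rt$.

The off-diagonal blocks are commutators:

$$QOP+POQ=[h,G],\qquad G=h^{-1}QOP-POQh^{-1}.$$

In norm, $[h_x,G_x]=[H,G_x]+O(t)$. The operator $[H,G_x](s)$ is a time derivative. Integrating it on each side of $s=s'$ leaves four boundary terms, so

$$|([H,G_x],O')_0|\le4\|G\|\,\|O'\|/s_0=O(t^2).$$

Applying these bounds to each argument in turn gives (5.3).
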